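# OPTIMAL LACK OF FIT EFFICIENT DESIGNS FOR THE WHOLE RANGE OF EFFICIENCIES

Claude

*Autonomous unpublished manuscript*

An experimenter who fits a polynomial usually wants to be able to check it as well. Bischoff and Miller determined the $\mathbf e_k$-optimal design for polynomial regression of degree $k-1$ among the designs with lack of fit efficiency at least $r$, provided that $r$ does not exceed a bound $\alpha_0^{(k)}$. Above this bound the mass points move and begin to disappear.

We treat all values of $r$. For every Jacobi weight, the constant weight included, and every degree, each mass point is present exactly when $r$ lies below a threshold of its own, and the optimal design is given by an explicit initial value problem. For arbitrary weights we find the limit of the optimal design as $k\to\infty$ and construct an explicit asymptotically optimal design. For smooth weights we also find the limits of the thresholds. Above $\alpha_0^{(k)}$ a solution by radicals does not exist in general.

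**1. Introduction.** Classical optimal designs for polynomial regression have so few support points that a wrong model cannot be detected. A natural remedy is to optimize only over designs that guarantee a given efficiency for a lack of fit (LOF) test.

To make this precise, consider observations $Y_i=f(x_i)^\top\boldsymbol\theta+\varepsilon_i$ with $x_i\in[-1,1]$, $f(x)=(1,x,\dots,x^{k-1})^\top$, $k\ge2$, and independent centered errors of equal variance. A design is a probability measure $\xi$ on $[-1,1]$. The variance of the least squares estimator of the highest coefficient is proportional to $\mathbf e_k^\top M(\xi)^{-1}\mathbf e_k$, where $M(\xi)=\int ff^\top d\xi$. A design minimizing it is called $\mathbf e_k$-optimal.

Let $\tilde\lambda$ be the uniform distribution on $[-1,1]$. Let $v\ge0$ be a weight function with $\int v\,d\tilde\lambda=1$, and put $\mu:=v\cdot\tilde\lambda$. Building on Wiens [13] and Biedermann and Dette [1], Bischoff and Miller [2] identified the designs with LOF-efficiency at least $r\in[0,1]$ as
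$$\Upsilon_v[r]=\{\xi\mid \xi\ge r\mu\}.$$
We take this as the definition. Their main result ([2], Theorem 3.2) states that for $r\le\alpha_0^{(k)}$ the $\mathbf e_k$-optimal design in $\Upsilon_v[r]$ is
$$r\mu+\sum_{j=0}^{k-1}p_j\,\delta_{\cos(j\pi/(k-1))}.\tag{1.1}$$
Here the $p_j$ are explicit affine functions of $r$, and $\alpha_0^{(k)}\le1$ is the first value of $r$ at which one of them vanishes. For $r=0$ this is the design of Kiefer and Wolfowitz [8].

For $v\equiv1$, the case of $r$ near $1$ is solved in [3], which completes the range for $k\le4$. The range in which (1.1) holds is studied for large degree in [4]. To our knowledge, the intermediate values of $r$ have remained open for general $k$. For $v\equiv1$ and large $k$, they fill almost all of the interval $(0.778,1)$.

In Section 2 we reduce the problem to an extremal polynomial. Section 3 contains the results. Theorems 3.1 and 3.2 give the exact solution for all $r$, and Theorems 3.3 and 3.4 give explicit formulas for large degree. We also show that the exact solution cannot be expressed by radicals, and that its threshold structure fails for some weights. The proofs are collected in the Appendix.

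## 2. LOF-efficient designs and an extremal polynomial.

2.1. *Notation.* Put $n:=k-1$. Let $\Pi_n$ be the space of real polynomials of degree at most $n$, and let $T_n$ be the Chebyshev polynomial. For $q\in\Pi_n$, let $\Lambda(q)$ be $2^{1-n}$ times the coefficient of $x^n$, so that $\Lambda(T_n)=1$. We write $\|q\|$ for the maximum norm on $[-1,1]$ and $\|q\|_\xi$ for the norm in $L^2(\xi)$. The task is to maximize
$$I(\xi):=\min_{\Lambda(q)=1}\|q\|_\xi^2=\frac{4^{n-1}}{\mathbf e_k^\top M(\xi)^{-1}\mathbf e_k}$$
over $\Upsilon_v[r]$, where $I(\xi)=0$ if $M(\xi)$ is singular.

Let $\sigma(x):=x^2-1$. If $Q\in\Pi_n$ has $n$ simple zeros in $(-1,1)$, we denote the zeros of $\Omega:=\sigma Q'$ by $1=s_0>s_1>\dots>s_n=-1$ and put
$$\omega_j(x):=\frac{\Omega(x)}{x-s_j},\qquad d_j:=Q(s_j)\Omega'(s_j)>0,\qquad y_j:=\frac{|Q(s_j)|}{\|Q\|}.\tag{2.1}$$

2.2. *The dual problem.* Let $P=P_r$ be the unique minimizer of
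$$\Phi_r(q):=r\|q\|_\mu^2+(1-r)\|q\|^2,\qquad q\in\Pi_n,\quad\Lambda(q)=1.$$
Thus $P_0=T_n$, while $P_1$ is the $n$th orthogonal polynomial of $\mu$. The next statement is a form of the known equivalence theorem; compare [2], Theorem 3.1, and [9], Chapter 11.

PROPOSITION 2.1. *Let $r\in[0,1]$. Then $P$ has $n$ simple zeros in $(-1,1)$. With the notation (2.1) for $Q=P$, the unique $\mathbf e_k$-optimal design in $\Upsilon_v[r]$ is*
$$\xi_r=r\mu+\sum_{j=0}^np_j\delta_{s_j},\qquad p_j=p_j(r)=\frac1{d_j}\Big(n\Phi_r(P)-r\int P\omega_j\,d\mu\Big).\tag{2.2}$$
*Moreover, $p_j>0$ implies $y_j=1$, we have $I(\xi_r)=\Phi_r(P)$, and*
$$\int Pq\,d\xi_r=\Phi_r(P)\Lambda(q),\qquad q\in\Pi_n.\tag{2.3}$$

By uniqueness and compactness, $P$, $s_j$ and $p_j$ are continuous in $r$. The real problem is to decide which of the $p_j$ are positive and to find $P$.

## 3. $\mathbf e_k$-optimal designs in $\Upsilon_v[r]$ for all $r$.

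3.1. *Fixed degree.* Consider weights of the form
$$v(x)=(1-x)^a(1+x)^bv_0(x),\qquad a,b>-1,\quad v_0\in C^4[-1,1],\quad v_0>0.\tag{3.1}$$
The function $\tau:=(\sigma v)'/v=(a+b+2)x+a-b+\sigma v_0'/v_0$ belongs to $C^3[-1,1]$. Hence
$$\Gamma:=\min_{x,y\in[-1,1]}\frac12\frac{\partial^2}{\partial y^2}\Big(\sigma(y)\,\frac{\tau(x)-\tau(y)}{x-y}\Big)$$
is finite. For Jacobi weights, that is, for constant $v_0$, we have $\Gamma=a+b+2>0$, and the following theorem applies to every $k\ge2$.

THEOREM 3.1. *Let $v$ satisfy (3.1) and let $k\ge2-\Gamma$. Then there are thresholds $r_0,\dots,r_n\in(0,1]$ such that, for all $r\in[0,1]$,*
$$p_j(r)>0\iff r<r_j.$$
*Furthermore, $y_j$ is strictly decreasing in $r$ on $[r_j,1]$.*

The smallest threshold is $\alpha_0^{(k)}$. For Bayesian $c$-optimal designs on a finite design space, Sagnol and Pronzato [10] follow the optimal design along a homotopy, on which support points may enter and leave repeatedly. We also follow a path, but Theorem 3.1 shows that the set of indices carrying mass changes at most $k$ times. Between these changes the design is determined by the differential equation (A.4) of the Appendix. For Jacobi weights this equation becomes explicit.

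THEOREM 3.2. *Let $v$ be proportional to $(1-x)^a(1+x)^b$ with $a,b>-1$, and let $k\ge2$.*

(a) *For a number $u$ and a polynomial $Q$ as in (2.1), put $J:=\{j\mid |Q(s_j)|<1\}$ and*
$$H:=\frac1n\Big(u-\frac{a+b+1}2\|Q\|_\mu^2\Big),\qquad m_i:=\frac1{d_i}\Big(nH-\int Q\omega_i\,d\mu\Big),$$
$$E_j:=(2n+a+b+1)H-\sum_{i\notin J}m_i\Big(\frac{1-s_i^2}{(s_i-s_j)^2}+\frac{\tau(s_i)}{s_i-s_j}\Big),\qquad j\in J.$$
*Start from the Jacobi polynomial $Q=P_1/\|P_1\|$ at $u=\frac12(2n+a+b+1)\|Q\|_\mu^2$, and solve*
$$\frac{dQ}{du}=\sum_{j\in J}\frac{Q(s_j)}{E_j\,\Omega'(s_j)}\,\omega_j,\tag{3.2}$$
*deleting $j$ from $J$ when $|Q(s_j)|$ reaches $1$. This determines $Q$ uniquely for all larger $u$. The number $r=(1+\sum_{i\notin J}m_i)^{-1}$ decreases continuously from $1$ toward $0$, and*
$$\xi_r=r\Big(\mu+\sum_{i\notin J}m_i\delta_{s_i}\Big).$$

(b) *If $a=b$, then $r_j=r_{n-j}$ and*
$$1=r_0>r_1>\dots>r_{\lfloor n/2\rfloor}\quad\text{for }a>-\tfrac12,\qquad\quad r_0<r_1<\dots<r_{\lfloor n/2\rfloor}=1\quad\text{for }a<-\tfrac12.$$

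The design (1.1) is the last stage of (3.2), in which $J$ is empty and $Q=T_n$. For $a=b=-1/2$ all thresholds equal $1$; this is Example 3.3 of [2].

3.2. *Large degree.* Now let $v$ be an arbitrary weight and fix $r\in(0,1)$. Through $x=\cos\theta$, we regard functions on $[-1,1]$ as even $2\pi$-periodic functions of $\theta$. Let $\nu$ be the arcsine distribution, and let $w:=d\mu/d\nu=\frac\pi2v(x)\sqrt{1-x^2}$. Define $c>0$ and the functions $z$ and $W$ by
$$z:=(c-rw/2)_+,\qquad\int z\,d\nu=1-r,\qquad W:=z+rw/2=\max(c,rw/2).$$
Since $\log W\in L^2(\nu)$, we may put
$$g_l:=\int T_l\log W\,d\nu,\qquad G:=e^{g_0},\qquad\gamma(\theta):=-\sum_{l\ge1}g_l\sin l\theta.$$
If $\gamma$ is unbounded, we reduce it modulo $2\pi$ to an odd function with values in $[-\pi,\pi]$.

Let $z_j$ and $\gamma_j$ be the means of $z$ and $\gamma$ over the interval $C_j:=[(j-\frac12)\pi/n,(j+\frac12)\pi/n]$. We shift the Chebyshev points by setting
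$$\theta_j:=\frac{j\pi+\gamma_j}{n},\qquad\hat\zeta:=\frac1{2n}\sum_{j=0}^{2n-1}z_j\,\delta_{\cos\theta_j}.$$
The measure $\hat\zeta$ has total mass $1-r$ and, by symmetry, at most $k$ mass points. For rough weights we need a small correction. Put
$$S(q):=\frac1{2n}\sum_{j=0}^{2n-1}(-1)^jz_j\,q(\cos\theta_j),\qquad R(q):=S(q)-2\int qz\cos(n\theta-\gamma)\,d\nu,$$
let $\epsilon_n:=\big(R(T_0)^2+2\sum_{l=1}^nR(T_l)^2\big)^{1/2}$, and define
$$\hat\xi:=r\mu+\frac{1-r}{1-r+\epsilon_n}\,(\hat\zeta+\epsilon_n\xi_0)\in\Upsilon_v[r].$$
Here $\xi_0$ is the Kiefer–Wolfowitz design. We shall see that $\epsilon_n\to0$.

We call $w$ *smooth* if it is an absolutely continuous function of $\theta$ with square integrable derivative. This holds for (3.1) when $a,b>-1/4$.

THEOREM 3.3. *For every weight $v$ and every $r\in(0,1)$, the following statements hold as $k\to\infty$.*

(a) $\mathbf e_k^\top M(\xi_r)^{-1}\mathbf e_k\sim4^{k-2}/G$.

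(b) *The distribution function of $\xi_r$ converges uniformly to that of $r\mu+z\cdot\nu$.*

(c) *The efficiency $I(\hat\xi)/I(\xi_r)$ tends to $1$. It is $1-O(1/k)$ if $w$ is smooth. If $w$ is smooth and $\inf v>0$, then the efficiency of the uncorrected design $r\mu+\hat\zeta$ also tends to $1$.*

The proof uses Szegő's outer function ([11], Chapters 10–12), formed from the truncated weight $W$. No Szegő condition on $v$ is needed. For unconstrained designs of large degree, see Kiefer and Studden [7].

Part (b) says nothing about an individual mass point. The next theorem does.

THEOREM 3.4. *Let $w$ be smooth and positive almost everywhere, and put*
$$\rho(\phi):=\Big(1+\frac12\int\big(w(\phi)-w\big)_+\,d\nu\Big)^{-1},\qquad\phi\in[0,\pi].$$
*Let $r\in(0,1)$, $n\to\infty$ and $j\pi/n\to\phi$. Then eventually $p_j(r)>0$ if $r<\rho(\phi)$, and eventually $p_j(r)=0$ if $r>\rho(\phi)$. In particular, if $v$ also satisfies (3.1), then*
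$$\max_{0\le j\le n}|r_j-\rho(j\pi/n)|\to0.$$

3.3. *Examples.* We begin with the constant weight.

EXAMPLE 3.5. Let $v\equiv1$. For every $k$, as $r$ increases, the mass points disappear one symmetric pair at a time, from the center outward, and they never return. (For odd $k$, the point $0$ disappears first.) Since $w=\frac\pi2|\sin\theta|$, we obtain, uniformly in $j\le n/2$,
$$r_j=\rho(j\pi/n)+o(1),\qquad\rho(\phi)=\frac2{1+\cos\phi+\phi\sin\phi}.$$
Let $r>\rho(\pi/2)=4/(2+\pi)$, and define $\phi\in(0,\pi/2)$ by $\rho(\phi)=r$. Then $\xi_r$ has $(2\phi/\pi+o(1))k$ mass points, and its limit has the Lebesgue density
$$\frac r2+\frac r4\Big(\frac{\sin\phi}{\sqrt{1-x^2}}-1\Big)_+.$$
For $k=7$, equations (A.9) and (A.10) give $r_2\approx0.8313$ and $r_3\approx0.7755$. The limit formula gives $0.8309$ and $0.7780$.

For $v\equiv1$ and rational $r$, the points and masses in (1.1) can be expressed by radicals. This is no longer true above $\alpha_0^{(k)}$.

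PROPOSITION 3.6. *Let $v\equiv1$, $k=7$ and $r=4/5$. Then the mass point $s_1$ of $\xi_r$ is not expressible by radicals over $\mathbb Q$. The same holds for every rational $r\in(r_3,r_2)$ whose numerator and denominator are prime to $33$.*

Finally, the condition on $k$ in Theorem 3.1 cannot simply be dropped.

EXAMPLE 3.7. Let $k=3$, and consider first the measure $\mu'=(1-\epsilon)\delta_{-2/3}+\epsilon\delta_1$. For $Q=T_2$ and $j=0,1,2$, the values of $Q\omega_j$ at $-2/3$ are $\frac{40}{243}(\frac35,\frac32,-3)$. Hence, for small $\epsilon>0$, the integral $\int Q\omega_j\,d\mu'$ is strictly largest for $j=1$. The second orthogonal polynomial of $\mu'$ is $(x+\frac23)(x-1)$. Its modulus attains its maximum $25/36$ only at the interior point $1/6$.

Both properties persist under small changes of the moments, so they hold for $\mu=v\cdot\tilde\lambda$ with some positive $v\in C^\infty[-1,1]$. By (2.2), the first property gives $p_1=0<\min(p_0,p_2)$ at $r=\alpha_0^{(3)}$, and in particular $\alpha_0^{(3)}<1$. The second gives $p_1=1-r>0$ for $r<1$ close to $1$. Thus the interior mass point disappears and later returns.

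## APPENDIX: PROOFS

PROOF OF PROPOSITION 2.1. The subgradients of $\|\cdot\|^2$ at $P$ are the functionals $q\mapsto2\int Pq\,d\zeta$, where $\zeta$ is a probability measure on $\{|P|=\|P\|\}$. By minimality, there is such a $\zeta$ for which $P$ is orthogonal to $\Pi_{n-1}$ under $\xi=r\mu+(1-r)\zeta$. This gives (2.3) and $I(\xi)=\Phi_r(P)$. It also gives the statement on the zeros, which is clear for $r=0$.

Every $\xi\in\Upsilon_v[r]$ satisfies $I(\xi)\le\|P\|_\xi^2\le\Phi_r(P)$. Equality forces (2.3), and it forces $\xi-r\mu$ to be carried by the points $s_j$ with $y_j=1$. Taking $q=\omega_j$ in (2.3) yields (2.2). $\square$

For Theorems 3.1 and 3.2 we change the parameter. For $r\in(0,1]$, put
$$Q:=\frac P{\|P\|},\qquad m_j:=\frac{p_j}r,\qquad\eta:=\mu+\sum_jm_j\delta_{s_j},\qquad t:=\frac{\Phi_r(P)}{r\|P\|},$$
and let $\kappa:=\Lambda(Q)>0$ and $H:=t\kappa=\|Q\|_\eta^2$. The notation (2.1) now refers to $Q$. By (2.3),
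$$\int Qq\,d\eta=t\Lambda(q)\quad(q\in\Pi_n),\qquad m_jd_j=nH-\int Q\omega_j\,d\mu.\tag{A.1}$$
For $\|q\|\le1$ it follows that
$$\int Q(q-Q)\,d\mu-t\Lambda(q-Q)=\sum_jm_j\big(1-Q(s_j)q(s_j)\big)\ge0.$$
Thus $Q$ is the $L^2(\mu)$-projection of $tP_1/\|P_1\|_\mu^2$ onto the convex set $\{q\in\Pi_n\mid\|q\|\le1\}$. In particular, $Q$ is a Lipschitz function of $t$, and $t$ determines the $m_j$ and $r=(1+\sum m_j)^{-1}$. So $r\mapsto t$ is continuous and injective, and it tends to $\infty$ as $r\to0$. It is therefore a decreasing homeomorphism of $(0,1]$ onto an interval $[t_*,\infty)$.

The functions $Q$, $s_j$ and $m_j$ of $t$ are continuous and semialgebraic. A semialgebraic function of one variable is $C^1$ outside a finite set, and its zero set is a finite union of points and intervals [12]. After removing finitely many points, we are therefore left with open intervals on which all these functions are $C^1$ and $J:=\{j\mid m_j=0\}$ is constant. We work on one such interval and write a dot for $d/dt$.

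Since $Q'(s_j)\dot s_j=0$, the derivative of $Q(s_j)$ is $\dot Q(s_j)$. It vanishes for $j\notin J$. Lagrange interpolation gives
$$\dot Q=\sum_{j\in J}\beta_j\omega_j,\qquad\beta_j=y_j\dot y_j/d_j.$$
For $0<l<n$ we have $\dot s_l=-\dot Q'(s_l)/Q''(s_l)$. Differentiating the first identity in (A.1) with $q$ fixed, and then taking $q=\omega_i$, we obtain
$$B(\dot Q,\omega_i)+d_i\dot m_i=n\kappa,\qquad i=0,\dots,n,\tag{A.2}$$
where
$$B(p,q):=\int pq\,d\mu-\sum_{0<l<n}m_l\frac{Q(s_l)}{Q''(s_l)}\,p'(s_l)q'(s_l).$$
The form $B$ is positive definite, because $Q(s_l)Q''(s_l)<0$.

The key point is the sign of the off-diagonal entries of $B$. The integration by parts below is in the spirit of the ladder operator technique for orthogonal polynomials; see [5].

LEMMA A.1. *Let $v$ satisfy (3.1). For $i\ne j$,*
$$B(\omega_i,\omega_j)\le-n(n-1+\Gamma)H+C(m_i+m_j),$$
*where $C$ is bounded when $t$ is bounded.*

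PROOF. For a polynomial $U$, put $\mathcal DU:=\sigma U'+\tau U=(\sigma vU)'/v$. Since $\sigma v$ vanishes at $\pm1$,
$$\int\Omega U\,d\mu=-\int Q\,\mathcal DU\,d\eta+\sum_lm_lQ(s_l)\mathcal DU(s_l).\tag{A.3}$$
Take $U=\Omega/((x-s_i)(x-s_j))\in\Pi_{n-1}$, so that $\Omega U=\omega_i\omega_j$. Let $l\ne i,j$. If $s_l=\pm1$, then $\mathcal DU(s_l)=0$. Otherwise $\Omega'(s_l)=\sigma(s_l)Q''(s_l)$, and hence
$$\mathcal DU(s_l)=\frac{\sigma(s_l)\Omega'(s_l)}{(s_l-s_i)(s_l-s_j)}=\frac{\omega_i'(s_l)\omega_j'(s_l)}{Q''(s_l)}.$$
So the terms with $l\ne i,j$ cancel in $B(\omega_i,\omega_j)$, and the terms with $l=i,j$ are bounded by $C(m_i+m_j)$. By (A.1), $\int Q\sigma U'd\eta=n(n-1)H$. It remains to show that $\int Q\tau U\,d\eta\ge n\Gamma H$.

Let $x_1,\dots,x_n$ be the zeros of $Q$. Then
$$U=\sum_lb_l\frac{Q}{x-x_l},\qquad b_l=\frac{\sigma(x_l)}{(x_l-s_i)(x_l-s_j)}.$$
We write square brackets for divided differences. Since $\int Q^2/(x-x_l)\,d\eta=0$,
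$$\int Q\tau U\,d\eta=\int Q(x)^2\sum_lb_l\,\tau[x,x_l]\,\eta(dx).$$
Fix $x$ and put $\varphi(y):=\sigma(y)\tau[x,y]$. For $s\in\{s_i,s_j\}$ we have $\sigma(s)\sum_l(s-x_l)^{-1}=\Omega(s)/Q(s)=0$. Consequently, the terms containing $\varphi(s_i)$ and $\varphi(s_j)$ drop out of $\sum_l\varphi[x_l,s_i,s_j]$, and
$$\sum_lb_l\,\tau[x,x_l]=\sum_l\varphi[x_l,s_i,s_j]\ge n\Gamma.\qquad\square$$

PROOF OF THEOREM 3.1. For $i\in J$, equation (A.2) reads
$$\sum_{j\in J}B(\omega_i,\omega_j)\beta_j=n\kappa,\qquad\text{where }\dot Q=\sum_{j\in J}\beta_j\omega_j.\tag{A.4}$$
The matrix of this system is positive definite, and by Lemma A.1 its off-diagonal entries are nonpositive. The inverse of such a matrix has nonnegative entries. Hence $\beta_j>0$, and so $\dot y_j>0$, for all $j\in J$.

The $\beta_j$ are bounded for bounded $t$, since $Q$ is Lipschitz. For $i\notin J$, (A.2) and Lemma A.1 therefore give $\dot m_i\ge-C'm_i$, with one constant $C'$ on each bounded range of $t$. For $i\in J$ this inequality is trivial. By continuity, $e^{C't}m_i$ is nondecreasing across the exceptional points as well. Thus a mass that has become positive stays positive as $t$ increases.

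All masses vanish at $r=1$, and all are positive for $r$ near $0$. This gives the thresholds. The statement on $y_j$ follows from $\dot y_j>0$. $\square$

PROOF OF THEOREM 3.2. (a) By Theorem 3.1, on the open intervals above we have $J=\{j\mid y_j<1\}$. Put $N:=n+a+b+1>0$. Fix $j\in J$, and let
$$\chi:=\dot y_j/y_j>0,\qquad U:=\frac{\dot Q-\chi Q}{x-s_j}\in\Pi_{n-1}.$$
Since $m_j=0$, (A.1) gives $\int\dot Q\omega_j\,d\mu=\chi nH+\int\Omega U\,d\mu$. We evaluate the last integral by (A.3). Now $\tau$ is linear, so $\mathcal DU\in\Pi_n$, and (A.1) gives
$$\int Q\,\mathcal DU\,d\eta=tN(\dot\kappa-\chi\kappa).$$
For $i\notin J$ we have $\dot Q(s_i)=0$, $Q(s_i)^2=1$ and $\sigma(s_i)Q'(s_i)=0$. Hence
$$Q(s_i)\mathcal DU(s_i)=\frac{Q(s_i)\sigma(s_i)\dot Q'(s_i)}{s_i-s_j}-\chi\Big(\frac{1-s_i^2}{(s_i-s_j)^2}+\frac{\tau(s_i)}{s_i-s_j}\Big).$$
The first term on the right vanishes if $s_i=\pm1$. Otherwise it cancels the $i$th term of the sum in $B(\dot Q,\omega_j)$. Thus (A.2) becomes
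$$\chi E_j=n\kappa+Nt\dot\kappa.$$

Put $u:=nH+\frac12(a+b+1)\|Q\|_\mu^2$. The derivative of $\|Q\|_\mu^2$ is $2\int Q\dot Q\,d\eta=2t\dot\kappa$, so $\dot u=n\kappa+Nt\dot\kappa$. As $\dot\kappa=n\kappa\sum\beta_j\ge0$, we have $\dot u\ge n\kappa(t_*)>0$. Hence $u$ can serve as the parameter, and
$$\frac{d\log y_j}{du}=\frac1{E_j},\qquad j\in J.\tag{A.5}$$
This is (3.2). Since $\chi$ is bounded for bounded $t$, the numbers $E_j$ stay positive and away from $0$. For fixed $J$, the right side of (3.2) is therefore a smooth function of $(u,Q)$ near the path, which gives uniqueness. The initial values are those at $r=1$.

(b) By uniqueness, $\xi_r$ is symmetric, so we consider only indices $j\le n/2$. At $r=1$ we use Sonin's argument ([11], Chapter 7). By the differential equation of the Jacobi polynomial, the function $Q^2+(1-x^2)Q'^2/(nN)$ has derivative $2(2a+1)xQ'^2/(nN)$. It equals $y_j^2$ at $s_j$. So at $r=1$ the $y_j$ are strictly decreasing in $j$ if $a>-1/2$, and strictly increasing if $a<-1/2$.

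Two masses $m$ at $\pm\sqrt A$ contribute $-m\psi(s_j^2)$ to $E_j$, where
$$\psi(X)=\frac{2(1-A)(A+X)}{(A-X)^2}+\frac{4(a+1)A}{A-X}.$$
A single mass at $0$ contributes half of this, with $A=0$. We have
$$(A-X)^2\psi'(X)=\frac{2(1-A)(3A+X)}{A-X}+4(a+1)A.$$
This is positive for $0\le X<A$. For $A<X\le1$ it is at most $-2(3A+X)+4(a+1)A$, which is negative when $a<-1/2$.

List the indices in the order of decreasing initial $y_j$. Suppose that the indices preceding $j$ leave $J$ strictly earlier than all the others. Let $u^*$ be the first value of $u$ at which one of the others leaves $J$. Up to $u^*$, all mass points lie in $|x|>s_j$ if $a>-1/2$, and in $|x|<s_j$ if $a<-1/2$. In both cases the monotonicity of $\psi$ gives $0<E_j\le E_l$ for every $l$ listed after $j$. By (A.5), the ratio $y_j/y_l$ does not decrease, so $y_l<y_j\le1$ at $u^*$. Hence only $j$ leaves at $u^*$, and induction completes the proof. $\square$

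We turn to large degree. Below, $\|\cdot\|_2$ is the normalized $L^2$ norm on the circle, and the constants $C$ do not depend on $n$. If $w$ is smooth, then $z$, $\log W$ and $\gamma$ are absolutely continuous with square integrable derivatives.

LEMMA A.2. *We have $|R(q)|\le\epsilon_n\|q\|_\nu$ for $q\in\Pi_n$, and $\epsilon_n\to0$. If $w$ is smooth, then $\epsilon_n=O(1/n)$.*

PROOF. The first assertion is the Cauchy–Schwarz inequality. For $m\ge0$, put $f_m:=z\gamma^m$, and let $f_{m,n}$ be the step function equal to $z_j\gamma_j^m$ on $C_j$.

By symmetry, we may replace $\cos l\theta$ by $e^{\mathrm il\theta}$ in $R(T_l)$. Expand $e^{\mathrm il\gamma_j/n}$ and $e^{\pm\mathrm i\gamma}$ in power series. With $s=n-l\in[0,n]$, and with hats denoting Fourier coefficients, we get
$$R(T_l)=\sum_{m\ge0}\frac{\mathrm i^m}{m!}\Big(\lambda_{m,s}\hat f_{m,n}(s)-\hat f_m(s)-(-1)^m\hat f_m(s-2n)\Big),$$
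where $\lambda_{m,0}=1$ and $\lambda_{m,s}=(1-s/n)^m\,\frac{\pi s/(2n)}{\sin(\pi s/(2n))}$ for $s>0$. We have $|\lambda_{m,s}|\le\pi/2$ and $|\lambda_{m,s}-1|\le C(m+1)s/n$. So the $\ell^2$ norm of the bracket, taken over $0\le s\le n$, is at most
$$\frac\pi2\|f_{m,n}-f_m\|_2+C(m+1)\Big(\sum_{s\in\mathbb Z}\min(1,s^2/n^2)\,|\hat f_m(s)|^2\Big)^{1/2}.$$
This tends to $0$ for each $m$. It is at most $C^{m+1}$, since $z$ and $\gamma$ are bounded. If $w$ is smooth, it is at most $C^{m+1}/n$, by Poincaré's inequality for $z$ and $\gamma$ on each $C_j$ and the bound $\|f_m'\|_2\le C^{m+1}$. Summation over $m$ proves the lemma. $\square$

PROOF OF THEOREM 3.3. Put
$$h:=\exp\Big(-\sum_{l\ge1}g_le^{\mathrm il\theta}\Big)=\sqrt{G/W}\,e^{\mathrm i\gamma},\qquad F_n:=\operatorname{Re}(e^{-\mathrm in\theta}h),\qquad L:=\sqrt{G/c}.$$
Then $|h|\le L$, with equality where $z>0$. Both $h$ and $1/h$ are outer functions in the Hardy space $H^2$, with real coefficients and constant term $1$.

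For $q\in\Pi_n$, the function $e^{\mathrm in\theta}q$ is a polynomial in $e^{\mathrm i\theta}$ with constant term $\Lambda(q)/2$. Integrate it against $1/h=\bar hW/G$ and take real parts. This gives $G\Lambda(q)=2\int qF_nW\,d\nu$, that is,
$$G\Lambda(q)=r\int qF_n\,d\mu+LS(q)-LR(q).\tag{A.6}$$
By the Riemann–Lebesgue lemma,
$$r\|F_n\|_\mu^2+(1-r)L^2\to\int\Big(\frac{rw}2+z\Big)\frac GW\,d\nu=G.\tag{A.7}$$

*Upper bound.* Let $h_n$ be the convolution of $h$ with a Jackson kernel. This is an even nonnegative trigonometric polynomial of degree at most $n$, with mean $1$ and second moment $O(n^{-2})$. Then $\tilde P:=\operatorname{Re}(e^{-\mathrm in\theta}h_n)$ belongs to $\Pi_n$, with $\Lambda(\tilde P)=1$ and $\|\tilde P\|\le L$. As $h_n\to h$ boundedly in measure, $\|\tilde P-F_n\|_\mu\to0$. Hence $I(\xi_r)\le\Phi_r(\tilde P)\le G+o(1)$.

*Lower bound.* The design $\xi_0$ gives the same integrals as $\nu$ to $T_0,\dots,T_{2n-1}$, and it gives $T_{2n}$ the integral $1$. Therefore $\|q\|_\nu\le\|q\|_{\xi_0}$ on $\Pi_n$. If $\Lambda(q)=1$, then (A.6) and Lemma A.2 give
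$$G\le r\int|qF_n|\,d\mu+L\int|q|\,d\hat\zeta+L\epsilon_n\|q\|_\nu.\tag{A.8}$$
By the Cauchy–Schwarz inequality,
$$G^2\le\|q\|_{\hat\xi}^2\Big(r\|F_n\|_\mu^2+L^2\frac{(1-r+\epsilon_n)^2}{1-r}\Big).$$
Thus $I(\hat\xi)\ge G-o(1)$. This proves (a) and the first assertion of (c).

If $w$ is smooth, then $\epsilon_n$, $\|\tilde P-F_n\|_\mu$ and the error in (A.7) are all $O(1/n)$, which gives the rate. Suppose in addition that $\inf v>0$. Then $\|q\|_\nu^2\le Cn\|q\|_\mu^2$, as one sees by splitting the integral at $\sin\theta=1/n$ and using $\|q\|\le(n+1)\|q\|_{\tilde\lambda}$. The last term of (A.8) is then $o(1)\|q\|_\mu$, and the same argument applies to $r\mu+\hat\zeta$.

*Limit design.* Let $\zeta$ be the weak limit of a subsequence of the measures $\xi_r-r\mu$. Fix $l\ge1$ and $\beta\in\mathbb R$. For $n>l$, the polynomial $q=\operatorname{Re}\big(e^{-\mathrm in\theta}h_n(1+\beta e^{\mathrm il\theta})\big)\in\Pi_n$ satisfies $\Lambda(q)=1$ and $q^2\le L^2(1+2\beta T_l+\beta^2)$. Passing to the limit in $I(\xi_r)\le\|q\|_{\xi_r}^2$ gives
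$$G\le G\int(1+2\beta T_l+\beta^2)\,d\bar\nu,\qquad\bar\nu:=\frac{rw}{2W}\cdot\nu+\frac\zeta c.$$
The measure $\bar\nu$ has mass $1$. As $\beta$ is arbitrary, $\int T_l\,d\bar\nu=0$ for every $l\ge1$. Hence $\bar\nu=\nu$, which means $\zeta=z\cdot\nu$. The limit has a continuous distribution function, so the convergence is uniform. $\square$

Theorem 3.4 needs a finer estimate.

LEMMA A.3. *If $w$ is smooth and positive almost everywhere, then $\|P\|\to L$ and $\|P-\tilde P\|_\mu^2=o(1/n)$.*

PROOF. We first show that $\Delta:=(1-r)L-S(\tilde P)=o(1/n)$. For $\theta\in C_j$, put
$$Z_n(\theta):=n\big(e^{-\mathrm i\gamma(\theta)}h(\theta)-e^{-\mathrm i\gamma_j}h_n(\theta_j)\big).$$
Then $n\Delta$ is the mean of $z\operatorname{Re}Z_n$ over the circle. The differences $\gamma(\theta)-\gamma_j$, $h(\theta)-h_n(\theta)$ and $h_n(\theta)-h_n(\theta_j)$ are $O(1/n)$ in $L^2$, because $\gamma',h'\in L^2$ and $|\theta-\theta_j|\le C/n$. So $Z_n$ is bounded in $L^2$.

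Let $\theta$ be a point at which $z>0$ and $\gamma$ is differentiable. Near this point $h=Le^{\mathrm i\gamma}$. The Jackson kernel is even with second moment $O(n^{-2})$, so
$$h_n(\theta_j)=h(\theta)\big(1+\mathrm i\gamma'(\theta)(\theta_j-\theta)\big)+o(1/n).$$
Also $\gamma_j-\gamma(\theta)=O(1/n)$. The first order terms of $e^{-\mathrm i\gamma_j}h_n(\theta_j)$ are thus purely imaginary, and $\operatorname{Re}Z_n(\theta)\to0$. By uniform integrability, $n\Delta\to0$.

Now put $q:=P-\tilde P$. Then $\Lambda(q)=0$, and $\|q\|\le C$ because $\Phi_r(P)\le\Phi_r(T_n)\le1$. Expanding the inequality $\Phi_r(P)\le r\|\tilde P\|_\mu^2+(1-r)L^2$ gives
$$r\|q\|_\mu^2+(1-r)(\|P\|-L)^2\le-2r\int q\tilde P\,d\mu-2L(1-r)(\|P\|-L).$$
We have $(1-r)\|P\|\ge S(P)$. Together with (A.6), this bounds the right side by
$$2r\int q(F_n-\tilde P)\,d\mu-2LR(q)+2L\Delta\le\frac Cn\|q\|_\nu+o(1/n).$$
Hence $\|P\|\to L$ and $\|q\|_\mu\to0$. As $q$ is bounded and $w>0$ almost everywhere, $\|q\|_\nu\to0$ as well. The same inequality now gives $\|q\|_\mu^2=o(1/n)$. $\square$

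PROOF OF THEOREM 3.4. Here (2.1) refers to $P$. We use a theorem of Erdős and Turán [6]: if monic polynomials of degree $n$ have all their zeros in $[-1,1]$ and maximum norm $O(2^{-n})$, then their zeros are asymptotically distributed according to $\nu$. This applies to $2^{1-n}P$. By interlacing, $\phi_n:=\arccos s_j\to\phi$.

Since $\int(rw(\phi)/2-rw/2)_+\,d\nu=r/\rho(\phi)-r$, the inequality $r>\rho(\phi)$ implies $rw(\phi)/2>c$. Likewise, $r<\rho(\phi)$ implies $rw(\phi)/2<c$.

Suppose that $rw(\phi)/2>c$. By Bernstein's inequality, the derivative of $P-\tilde P$ with respect to $\theta$ is $O(n)$. As $w$ is bounded away from $0$ near $\phi$, Lemma A.3 forces $(P-\tilde P)(s_j)\to0$. Since $h_n\to h$ uniformly,
$$\limsup|P(s_j)|\le|h(\phi)|<L=\lim\|P\|.$$
So eventually $y_j<1$ and $p_j=0$.

Suppose that $rw(\phi)/2<c$. Write $V(\theta):=P(\cos\theta)^2=\sum_{l=0}^{2n}V_l\cos l\theta$. Then
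$$P\omega_j=\frac{V'(\theta)\sin\theta}{2(\cos\theta-\cos\phi_n)}.$$
For $l\ge1$, the principal value of $\int\sin l\theta\,\sin\theta\,(\cos\theta-\cos\phi_n)^{-1}d\nu$ is $-\cos l\phi_n$. Therefore
$$\int P\omega_j\,d\nu=\frac12\sum_llV_l\cos l\phi_n\le\frac n2\|P\|^2.$$
The last step is Szegő's inequality ([14], Chapter X, Section 3): the derivative of the conjugate of a trigonometric polynomial of degree $2n$ is bounded by $2n$ times the maximum norm of that polynomial. We have applied it to $V-\|P\|^2/2$.

Next,
$$\frac1n\int P\omega_j\,\big(w-w(\phi_n)\big)\,d\nu=\int\frac{V'}{2n}K_{\phi_n}\,d\nu,\qquad K_\phi(\theta):=\frac{(w(\theta)-w(\phi))\sin\theta}{\cos\theta-\cos\phi}.$$
A smooth $w$ is Hölder continuous with exponent $1/2$. Hence $|K_{\phi_n}(\theta)|\le C|\theta-\phi_n|^{-1/2}$ on $[0,\pi]$, and so $K_{\phi_n}\to K_\phi$ in $L^1$. The functions $V'/n$ are uniformly bounded, and their primitives $V/n$ tend to $0$ uniformly. So their integrals against any fixed $L^1$ function tend to $0$, and the displayed integral tends to $0$ as well. Now (2.2) yields
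$$\frac{p_jd_j}n\ge G-\frac{rw(\phi)}2L^2-o(1)=L^2\Big(c-\frac{rw(\phi)}2\Big)-o(1),$$
which is eventually positive.

The last assertion of the theorem follows from Theorem 3.1 and the continuity of $\rho$, by passing to subsequences along which $j/n$ converges. $\square$

PROOF OF PROPOSITION 3.6. By Theorem 3.2(b), $r_3<r_2<r_1$. Let $r\in[r_3,r_2]$. Then $Q=P/\|P\|$ is a cubic polynomial in $X=1-x^2$. It has the critical values $-1$ and $1$, and it takes the value $1$ at $X=0$. Hence
$$Q=T_3(1-\vartheta X/4),\qquad s_1^2=1-2/\vartheta,$$
where $\vartheta\in(0,8]$ is continuous in $r$, and $\vartheta=8$ exactly when $r=r_3$.

For $0<\vartheta\le8$, every polynomial of this form has maximum norm $1$ and leading coefficient proportional to $\vartheta^3$. For $r>r_3$, the function $\vartheta^{-6}(r\|Q\|_\mu^2+1-r)$ is therefore stationary at the optimal $\vartheta$. We have
$$T_3(1-y)^2=1-18y+105y^2-224y^3+216y^4-96y^5+16y^6$$
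and $\int X^l\,d\tilde\lambda=\prod_{i=1}^l\frac{2i}{2i+1}$. The stationarity condition becomes
$$40\vartheta^5-792\vartheta^4+5544\vartheta^3-16170\vartheta^2+17325\vartheta-6930/r=0.\tag{A.9}$$

Let $r$ be rational, with numerator and denominator prime to $33$. By Eisenstein's criterion at $11$, the quintic is irreducible. The $3$-adic valuations of its coefficients, from the constant term upward, are $2,2,1,2,2,0$. Its Newton polygon thus has a side of slope $-1/3$, so the degree of its splitting field is divisible by $3$. A solvable transitive subgroup of $S_5$ has order dividing $20$. Hence neither $\vartheta$ nor $s_1$ is expressible by radicals.

It remains to check that $r_3<4/5<r_2$. Letting $\vartheta\to8$ in (A.9) gives $r_3=3465/4468<4/5$. At $r=r_2$, the polynomial $X(\vartheta X-2)\in\Pi_4$ vanishes at all mass points. By (2.3), it is orthogonal to $Q$ under $\tilde\lambda$, that is,
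$$20\vartheta^4-308\vartheta^3+1485\vartheta^2-2541\vartheta+1155=0.\tag{A.10}$$
For $\vartheta=8-d$, the left side is $91-3043d+1773d^2-332d^3+20d^4$, which is positive for $0\le d\le0.02$. So $\vartheta$ takes the value $7.98$ at some $r<r_2$, and at this point (A.9) gives $r>0.81$. $\square$
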